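\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\etal}{\emph{et~al.}\xspace}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\barA}{\bar A}
\newcommand{\barP}{\bar P}
\newcommand{\barQ}{\bar Q}
\newcommand{\barX}{\bar X}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\Slide}{\textsc{Slide}\xspace}
\newcommand{\Drift}{\textsc{Drift}\xspace}
\newcommand{\ExtDrift}{\textsc{ExtDrift}\xspace}
\newenvironment{algobox}[1]
  {\begin{center}\begin{minipage}{0.95\textwidth}\hrule\smallskip
   \textbf{Algorithm~#1.}}
  {\par\smallskip\hrule\end{minipage}\end{center}}

\title{A Short Proof for Online Line Chasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

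\maketitle

\begin{abstract}
In the \emph{line chasing problem}, an online algorithm receives lines in
$\reals^d$ one by one and has to move onto each of them, paying the distance it
travels. Bienkowski, Byrka, Chrobak, Coester, Je\.z and Koutsoupias showed that
ratio $3$ is achievable in every dimension by an algorithm that remembers only
its position and the last line. Their proof is a case analysis in the plane,
followed by a reduction from higher dimensions.

We give a short, elementary proof that works directly in $\reals^d$. Our
algorithm takes one step along the old line and then projects onto the new one,
and its analysis comes down to an inequality between points of a single line.
The same approach shows in a few lines that the original algorithms are
$3$-competitive, and it extends to segments and rays.
\end{abstract}


\section{Introduction}
\label{sec:intro}

\emph{Line chasing} is one of the basic geometric problems of online
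computation. An algorithm starts at a point $P_0\in\reals^d$ and is shown lines
$L_1,\dots,L_m$ in turn. After seeing $L_t$, and before seeing any later line,
it must move to a point $P_t\in L_t$. Its cost is $\sum_{t=1}^m|P_{t-1}P_t|$,
where $|XY|$ is the Euclidean distance from $X$ to $Y$. The algorithm is
\emph{$c$-competitive} if, on every input, its cost is at most
$c\sum_{t=1}^m|A_{t-1}A_t|$ for every path with $A_0=P_0$ and $A_t\in L_t$.
We think of such a path as being followed by an adversary.

The problem goes back to Friedman and Linial~\cite{FL93}, who obtained ratio
$28.53$ in the plane. Antoniadis \etal~\cite{ABN16} lowered this to $28.1$ with
a simpler algorithm, and Sitters~\cite{Sit14} proved that a generalized work
function algorithm is constant-competitive. Bienkowski \etal~\cite{BBC19} then
reached ratio $3$, with Algorithm \Drift in the plane and Algorithm \ExtDrift in
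$\reals^d$. These algorithms are \emph{memoryless}: each move is determined by
the current position, the previous line and the new line. The same paper shows
that $3$ is optimal for memoryless algorithms that commute with rotations,
translations and scalings, and that no online algorithm beats $1.5358$.

The analysis of \Drift in~\cite{BBC19} treats parallel lines first. For
intersecting lines it distinguishes four positions of the adversary, one of them
with two sub-cases, and in each it optimizes over the adversary's old and new
locations. A separate argument then passes from $\reals^2$ to $\reals^d$.


\subsection{Our results}

We give a simpler proof of the upper bound of~\cite{BBC19}. In
Section~\ref{sec:slide} we describe a memoryless algorithm, \Slide, and prove
that it is $3$-competitive in every dimension. The proof does not depend on
whether consecutive lines are intersecting, parallel or skew, and it needs no
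reduction to the plane. Its only tools are the triangle inequality, Pythagoras'
theorem and the Cauchy--Schwarz inequality.

In Section~\ref{sec:drift} we recover the theorems of~\cite{BBC19} as they are
stated there, for \Drift and \ExtDrift. The four cases are replaced by one
weighted sum of two inequalities. Section~\ref{sec:segments} is a supplement,
showing that \Slide keeps its ratio when the requests are segments or rays.

We take from~\cite{BBC19} the potential function, the constant $1/\sqrt2$, the
Cauchy--Schwarz estimate in Lemma~\ref{lem:main} (obtained there by calculus),
and the projection onto a plane in Section~\ref{sec:drift}. The idea of drifting
toward the intersection of consecutive lines is older~\cite{FL93,ABN16}. What we
add is the observation that the drift can be made on the \emph{old} line, and a
single condition on a move that already bounds its cost. No earlier result on
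chasing is used in our proofs.


\subsection{Other related work}

Allowing arbitrary convex requests gives \emph{convex body
chasing}~\cite{FL93}. Bubeck \etal~\cite{BLLS19} found the first competitive
algorithm for all dimensions. Argue \etal~\cite{AGGT20} improved the ratio to
$O(d)$ and Sellke~\cite{Sel20} to $d$, and Christianson~\cite{Chr26} recently
gave a lower bound of $\Omega(d)$.

Argue, Gupta and Guruganesh~\cite{AGG20} reduce the chasing of convex sets of
dimension at most $k$ to convex body chasing in $\reals^{2k+1}$. For $k=1$,
their reduction and Sellke's theorem give another route to ratio $3$, for
segments as well as lines. That route rests on the theory of functional Steiner
points. The resulting algorithm maintains the work function of the entire input,
so it does not give the bound for memoryless algorithms.

Our analysis follows a familiar pattern: either the algorithm steps toward the
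adversary, or the adversary has a large cost of its own. This pattern also
underlies the Move Towards Minimizer algorithm for chasing convex
functions~\cite{BGK15,AGG20}.


\section{A 3-Competitive Algorithm in Any Dimension}
\label{sec:slide}

Consider one step. The algorithm is at a point $P$ of the previous line $L$, and
a line $L'$ is requested. (In the first step, $L$ is any line through $P_0$.) We
write $\barX$ for the orthogonal projection of a point $X$ onto $L'$, and we set
\[
  h=|P\barP| \qquad\text{and}\qquad \delta=h/\sqrt2 .
\]

The idea is to slide ``downhill'' along $L$ before leaving it, as in
Figure~\ref{fig:slide}. The adversary is also on $L$. If it is well ahead of us,
the slide brings us closer to it, and this gain pays for the move. Otherwise it
is not much closer to $L'$ than we are, so its own move is expensive.

\begin{algobox}{\Slide}
Choose a unit vector $u$ parallel to $L$ with $\ip{u}{\barP-P}\ge0$. (If both
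directions qualify, take either.) Let $Q=P+\delta u$, and move to $P'=\barQ$.
\end{algobox}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.25,>=stealth]
  \coordinate (P) at (4,2);         \coordinate (Pb) at (4,0);
  \coordinate (Q) at (2.735,1.368); \coordinate (Qb) at (2.735,0);
  \coordinate (A) at (1.3,0.65);    \coordinate (Ab) at (1.3,0);
  \draw (-0.6,0) -- (5.2,0) node[right] {$L'$};
  \draw (-0.6,-0.3) -- (5,2.5) node[right] {$L$};
  \draw[dashed] (P) -- node[right] {$h$} (Pb);
  \draw[dashed] (A) -- node[right] {$g$} (Ab);
  \draw[very thick,->] (P) -- node[above left] {$\delta$} (Q);
  \draw[very thick,->] (Q) -- (Qb);
  \foreach \p in {P,Pb,Q,Qb,A,Ab} \fill (\p) circle (1.2pt);
  \node[above] at (P) {$P$};        \node[below] at (Pb) {$\barP$};
  \node[above left] at (Q) {$Q$};   \node[below] at (Qb) {$P'=\barQ$};
  \node[above left] at (A) {$A$};   \node[below] at (Ab) {$\barA$};
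\end{tikzpicture}
\caption{How \Slide finds $P'$. The actual move goes straight from $P$ to $P'$.
The lines need not be coplanar.}
\label{fig:slide}
\end{figure}

\begin{theorem}
\label{thm:slide}
For every $d$, Algorithm \Slide is $3$-competitive for line chasing in
$\reals^d$.
\end{theorem}

We first give a condition under which any algorithm has ratio $3$.

\begin{lemma}
\label{lem:main}
An algorithm is $3$-competitive if each of its moves, from $P\in L$ to
$P'\in L'$, satisfies
\begin{equation}
  \delta+|\barA P'| \;\le\; |AP|+\sqrt2\,|A\barA|
  \qquad\text{for all } A\in L.
  \label{eq:cond}
\end{equation}
\end{lemma}

\begin{proof}
Taking $A=P$ in~\eqref{eq:cond} gives $|\barP P'|\le\delta$, so the cost of the
move is
\begin{equation}
  |PP'| \;\le\; \sqrt{h^2+\delta^2} \;=\; \sqrt3\,\delta .
  \label{eq:cost}
\end{equation}
Let the adversary move from $A\in L$ to $A'\in L'$. Put $g=|A\barA|$ and
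$z=|\barA A'|$, so that $|AA'|^2=g^2+z^2$. Then
\begin{align*}
  |PP'|+\sqrt3\,|A'P'|
   &\le \sqrt3\,\bigl(\delta+|\barA P'|+z\bigr)
      &&\text{by \eqref{eq:cost} and the triangle inequality}\\
   &\le \sqrt3\,\bigl(|AP|+\sqrt2\,g+z\bigr)
      &&\text{by \eqref{eq:cond}}\\
   &\le \sqrt3\,|AP|+3\,|AA'|
      &&\text{by Cauchy--Schwarz.}
\end{align*}
Sum over all steps. The potential $\sqrt3\,|AP|$ telescopes, and it starts at $0$
and ends non-negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slide}]
We check~\eqref{eq:cond}. Write $A=P+\tau u$ and $g=|A\barA|$. Projection does
not increase distances, so $|\barA P'|\le|AQ|=|\tau-\delta|$. Hence it suffices
to show that
\begin{equation}
  \delta+|\tau-\delta|-|\tau| \;\le\; \sqrt2\,g .
  \label{eq:oneline}
\end{equation}

If $\tau\ge0$, the left-hand side is $\max\{0,\,2\delta-2\tau\}$. Since
$h\le|P\barA|\le\tau+g$, we have
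$2\delta-2\tau\le\sqrt2\,(h-\tau)\le\sqrt2\,g$.

If $\tau<0$, the left-hand side is $2\delta=\sqrt2\,h$. Now $A$ is uphill from
$P$, so $g\ge h$. Indeed, $\barA-\barP$ is orthogonal to $\barP-P$, and therefore
\[
  gh \;\ge\; \ip{\barA-A}{\barP-P}
     \;=\; h^2-\tau\ip{u}{\barP-P} \;\ge\; h^2 . \qedhere
\]
\end{proof}


\section{Algorithms Drift and ExtDrift}
\label{sec:drift}

We now show that the algorithms of~\cite{BBC19} also satisfy~\eqref{eq:cond}. It
is enough to consider \ExtDrift, since \Drift is its special case $d=2$, in which
$M=L$ below.

\begin{algobox}{\ExtDrift~\cite{BBC19}}
If $P\in L'$, stay at $P$. Otherwise let $U$ be the plane through $P$ and $L'$,
and let $M$ be the orthogonal projection of $L$ onto $U$. If $M$ misses $L'$,
move to $\barP$. If $M$ meets $L'$ at $S$, put $r=|SP|$ and $s=|S\barP|$, and
move to the point $P'$ of the segment $S\barP$ at distance
$x=(h+s-r)/\sqrt2$ from $\barP$.
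\end{algobox}

The last move is well defined, because $h\le r\le h+s$ gives $0\le x\le s$.

\begin{theorem}[Bienkowski \etal~\cite{BBC19}]
\label{thm:drift}
Algorithm \Drift is $3$-competitive in $\reals^2$, and Algorithm \ExtDrift is
$3$-competitive in $\reals^d$ for every $d\ge2$.
\end{theorem}

\begin{proof}
If $P\in L'$, then $\delta=0$ and \eqref{eq:cond} follows from
$|\barA\barP|\le|AP|$. Otherwise, projecting $A$ onto $U$ leaves $\barA$
unchanged and increases neither $|AP|$ nor $|A\barA|$, so it suffices to
check~\eqref{eq:cond} for $A\in M$. If $M$ misses $L'$, then $M$ is parallel to
$L'$ or equal to $\{P\}$. Thus $|A\barA|=h$, and \eqref{eq:cond} again follows
from $|\barA\barP|\le|AP|$.

So let $M$ meet $L'$ at $S$. From $x=\delta-(r-s)/\sqrt2$ and $s\le r$ we get
\[
  \delta+|\barP P'|=\delta+x\le\sqrt2\,h
  \qquad\text{and}\qquad
  \delta+|SP'|=s+(r-s)/\sqrt2\le r .
\]
Write $A=\lambda P+(1-\lambda)S$ with $\lambda\in\reals$. Then
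$\barA=\lambda\barP+(1-\lambda)S$, $|A\barA|=|\lambda|\,h$ and
$|AP|=|1-\lambda|\,r$. By the triangle inequality and
$|\lambda|+|1-\lambda|\ge1$,
\begin{align*}
  \delta+|\barA P'|
  &\le |\lambda|\,\bigl(\delta+|\barP P'|\bigr)
      +|1-\lambda|\,\bigl(\delta+|SP'|\bigr)\\
  &\le \sqrt2\,|\lambda|\,h+|1-\lambda|\,r
  \;=\; \sqrt2\,|A\barA|+|AP| .
\end{align*}
This is~\eqref{eq:cond}, and Lemma~\ref{lem:main} applies.
\end{proof}


\section{Segments and Rays}
\label{sec:segments}

Suppose now that each request is a non-empty closed convex subset of a line. Let
$L$ be a line containing the previous request, and let $\barX$ be the point
nearest to $X$ in the new request $K$. With this notation, the definition of
\Slide needs no change.

\begin{theorem}
Algorithm \Slide is $3$-competitive for chasing points, closed segments, closed
rays and lines in $\reals^d$.
\end{theorem}

\begin{proof}
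We use two standard facts about projection onto a closed convex set: it does not
increase distances, and
\begin{equation}
  \ip{X-\barX}{Y-\barX}\le0 \qquad\text{for all $X\in\reals^d$ and $Y\in K$.}
  \label{eq:obtuse}
\end{equation}
Section~\ref{sec:slide} used orthogonality three times. Two of these uses need
only the inequalities $|AA'|^2\ge g^2+z^2$ and $\ip{\barA-\barP}{\barP-P}\ge0$,
and both follow from~\eqref{eq:obtuse}. The third use is~\eqref{eq:cost}. To
prove it here, put $v=\barQ-\barP$. Inequality~\eqref{eq:obtuse} with $X=Q$ and
$Y=\barP$ reads $\ip{\barP-P}{v}\le\ip{\delta u}{v}-\|v\|^2$, so
\[
  |PP'|^2 = h^2+2\ip{\barP-P}{v}+\|v\|^2
  \le h^2+2\ip{\delta u}{v}-\|v\|^2
  \le h^2+\delta^2 . \qedhere
\]
\end{proof}


\section{Final Comments}
\label{sec:final}

The proof shows where the number $3$ comes from. If \Slide uses $\delta=\beta h$
for some $0<\beta\le1$, then a move costs at most $\delta\sqrt{1+\beta^{-2}}$,
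and the right-hand side of~\eqref{eq:oneline} becomes $2\beta g$. The same
argument then gives ratio
\[
  \sqrt{1+\beta^{-2}}\cdot\sqrt{1+4\beta^2}
  \;=\;\sqrt{5+4\beta^2+\beta^{-2}},
\]
whose minimum is $3$, at $\beta=1/\sqrt2$. Exactly this function of $\beta$
appears in the lower bound for memoryless algorithms in~\cite{BBC19}.

With memory, ratio $2$ is achievable in the plane~\cite{Sel20}. We do not know
whether memory allows a ratio below $3$ in all dimensions.


\end{document}
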